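\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bdelta}{\boldsymbol{\delta}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

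\title{Leading Terms of Minors and Determinantial Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We give short proofs of two theorems of Bi on determinantial modules
over symmetric quiver Hecke algebras. Both are read from one
polynomial, a generalized minor of a product of braid matrices.
An $\mathfrak{sl}_2$ computation finds its leading monomial. This
gives the Lusztig parameter for every Bruhat pair and every reduced
expression, in all symmetric Kac--Moody types.
In types $A$, $D$, and $E$, evaluating the same minor along a slice
of a Demazure weave factors the module into the modules of
M\'enard's seed. The proofs use no crystal operators and do not
follow parameters through mutations.
\end{abstract}

\maketitle

\section{Introduction}

Unipotent quantum minors supply the initial seeds of quantum
unipotent coordinate rings \cite{GLS}. For $v\leq w$ and a dominant
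integral weight $\Lambda$, the minor $D(w\Lambda,v\Lambda)$ is the
class of a simple quiver Hecke module $M(w\Lambda,v\Lambda)$ in the
category $\mathscr C_w$ \cite{KKKO,KKOP}. A reduced expression
$\bw=(i_1,\ldots,i_r)$ of $w$ labels the simple modules of this
category by their Lusztig parameters $\ba^{\bw}\in\ZZ_{\geq0}^r$.

Bi \cite[Theorem~3.2]{Bi} proved that, in every symmetric
Kac--Moody type,
\begin{equation}\label{eq:intro-parameter}
 \ba^{\bw}\bigl(M(w\Lambda,v\Lambda)\bigr)=\bdelta_{\bw,v}(\Lambda),
\end{equation}
where the right side is an explicit vector built from the leftmost
subexpression of $v$ in $\bw$. In types $A$, $D$, and $E$, Bi also
obtained the factorization \cite[Theorem~4.6]{Bi}
\begin{equation}\label{eq:intro-factorization}
 M(w_{\leq k}\Lambda,v_{\leq k}\Lambda)\simeq
 \bigodot_{q_u\leq k}M_u^{\odot\langle\gamma_{u,k},\Lambda\rangle}.
\end{equation}
The $M_u$ are the modules of M\'enard's seed \cite{Menard} for the
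open Richardson variety, and the $\gamma_{u,k}$ come from the Lusztig
cycles of a Demazure weave.

The proof of \eqref{eq:intro-parameter} in \cite{Bi} is an induction
with Saito reflections. It relies on bicrystal relations, restriction
supports, and extremal-string identities. The proof of
\eqref{eq:intro-factorization} first computes the parameters of the
$M_u$ by transporting them along M\'enard's mutation sequence. It then
applies \eqref{eq:intro-parameter} and a coroot identity from
\cite{BiBraid}. The sequel \cite{BiPrime} gives a factorization in all
symmetric types, using reflection functors and the operators
$\mathcal K_i$ of Kashiwara--Kim--Oh--Park. It quotes \cite{Bi} both
for \eqref{eq:intro-parameter} and for the link with Lusztig cycles.

We prove both statements directly, and independently of each other.
At $q=1$, a module $X\in\mathscr C_w$ becomes a polynomial $F_X$ in
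the dual PBW generators $z_1,\ldots,z_r$. If $X$ is simple, its
parameter is the leading exponent of $F_X$. For
$X=M(w_{\leq k}\Lambda,v_{\leq k}\Lambda)$, this polynomial is the
matrix coefficient
\[
 \bigl(B_{i_1}(z_1)\cdots B_{i_k}(z_k)\,\xi_1,\ \xi_{v_{\leq k}}\bigr),
\]
where $B_i(z)$ is the usual braid matrix and $\xi_y$ is the extremal
vector of weight $y\Lambda$. Move the factors to the right side of the
pairing one at a time, keeping only the top power of each variable.
The vector stays extremal, and it follows the greedy rule defining
the leftmost subexpression. This proves \eqref{eq:intro-parameter}
(Theorem~\ref{thm:parameter}). Alternatively, compute the same product
of matrices along a slice of the weave. The Cartan part of its Bruhat
decomposition gives \eqref{eq:intro-factorization}
(Theorem~\ref{thm:factorization}). The parameters of the $M_u$, which
are the main intermediate step in \cite{Bi}, follow as a corollary.

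For the first theorem we quote only the categorification of minors
and the unitriangularity of the dual PBW basis. For the second we also
quote the construction of weave seeds and their comparison with
M\'enard's seed \cite{CGGLSS}, and the monoidal categorification of
\cite{KKKO}. These are the results through which \cite{Bi} defines
the modules $M_u$.

Both computations have precedents. Kaveh \cite{Kaveh} realized string
parameters as leading exponents. Following maximal divided powers
through extremal vectors is a familiar device; compare the
$\mathbf i$-trails of \cite{BZ} and the work on quantum minors in
\cite{GY,LY}. In finite type, Lusztig data of extremal elements were
computed with MV polytopes in \cite{NS}; see also
\cite[Section~3.1]{BiRich}. Our slice computation is the one used in
\cite[Section~4]{CGGSSS} to compare weave variables with chamber
minors, and a related one appears in \cite[Section~5.4]{Mizuno}.
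The observation here is to perform it on the ambient braid variety,
before any vertex is deleted. There it computes the unipotent minor
itself, so no twist map is needed.

Section~\ref{sec:preliminaries} attaches polynomials to modules.
Section~\ref{sec:parameters} proves the parameter formula.
Section~\ref{sec:weaves} proves the factorization, derives its
consequences, and ends with an example.

\section{Preliminaries}\label{sec:preliminaries}

Let $\fg$ be a symmetric Kac--Moody algebra over $\CC$, with Chevalley
generators $e_i,f_i$, positive part $\fn$, and Weyl group $W$.
We write $\alpha_i$, $\alpha_i^\vee$, and $\varpi_i$ for the simple
roots, simple coroots, and fundamental weights, and $P_+$ for the set
of dominant integral weights. Throughout, $\bw=(i_1,\ldots,i_r)$ is a
reduced expression of $w$, and
\[
 w_{\leq k}=s_{i_1}\cdots s_{i_k},\qquad
 \rho_k=w_{\leq k-1}\alpha_{i_k}.
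\]
We order $\ZZ^r$ lexicographically: $\bb<\ba$ if $b_p<a_p$ at the
first index $p$ where the two vectors differ. Monomials
$z^{\ba}=z_1^{a_1}\cdots z_r^{a_r}$ are ordered by their exponents.

\subsection{Extremal vectors and braid matrices}

On integrable modules, consider the operators
\[
 \dot s_i=\exp(-e_i)\exp(f_i)\exp(-e_i),\qquad
 B_i(z)=\exp(ze_i)\,\dot s_i,\qquad
 C_i(z)=\dot s_i^{-1}\exp(zf_i).
\]
In $\mathrm{SL}_2$ one has
$B_i(z)=\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$.
For $y\in W$, let $\dot y$ be the product of the $\dot s_i$ along any
reduced expression of $y$.

Fix $\Lambda\in P_+$. Let $\xi_1$ be a highest-weight vector of the
integrable simple module $V(\Lambda)$, and put $\xi_y=\dot y\xi_1$.
Let $(\,,\,)$ be the symmetric form on $V(\Lambda)$ for which $e_i$
and $f_i$ are adjoint and $(\xi_1,\xi_1)=1$. Distinct weight spaces
are orthogonal. The adjoint of $\dot s_i$ is $\dot s_i^{-1}$, so every
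$\dot y$ preserves the form, and the adjoint of $B_i(z)$ is $C_i(z)$.

\begin{lemma}\label{lem:rank-one}
Suppose that $s_iy>y$, and put
$m=\langle\alpha_i^\vee,y\Lambda\rangle$. Then $m\geq0$, and
\[
 C_i(z)\,\xi_{s_iy}=\xi_y,\qquad
 C_i(z)\,\xi_y=z^m\xi_y+(\text{terms of lower degree in }z).
\]
\end{lemma}

\begin{proof}
Since $y^{-1}\alpha_i$ is positive, $e_i\xi_y=0$. Thus $\xi_y$ is the
highest vector of a simple $\mathfrak{sl}_2$-module of dimension
$m+1$. Its lowest vector is $f_i^m\xi_y/m!=\dot s_i\xi_y=\xi_{s_iy}$.
Hence $\exp(zf_i)$ fixes $\xi_{s_iy}$, and the top term of
$\exp(zf_i)\xi_y$ is $z^m\xi_{s_iy}$. Now apply $\dot s_i^{-1}$.
\end{proof}

\subsection{Quiver Hecke modules and Lusztig parameters}

We consider finite-dimensional graded modules over a symmetric quiver
Hecke algebra for $\fg$, over an algebraically closed field of
characteristic zero. Convolution is written $\circ$, and
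$\mathscr C_w$ is the quantum unipotent category of \cite{KKOP}.
We use two standard facts.

\begin{enumerate}
\item[(P1)] \emph{Categorification of minors}
\cite{KKKO}, \cite[Section~4]{KKOP}.
Specialization at $q=1$ is a ring homomorphism $X\mapsto[X]_1$ from
the Grothendieck ring to the graded dual of $U(\fn)$. It ignores
grading shifts. For $y\leq x$, the determinantial module
$M(x\Lambda,y\Lambda)$ is self-dual and simple. It lies in
$\mathscr C_w$ if $x=w_{\leq k}$, and
\[
 [M(x\Lambda,y\Lambda)]_1(a)=(a\,\xi_x,\xi_y)\qquad(a\in U(\fn)).
\]

\item[(P2)] \emph{PBW unitriangularity}
\cite[Section~4]{Kimura}, \cite[Proposition~7.4]{GLS},
\cite[Sections~2 and~4]{KKOP}.
Put $S_k=M(w_{\leq k}\varpi_{i_k},w_{\leq k-1}\varpi_{i_k})$.
The Lusztig parameter $X\mapsto\ba^{\bw}(X)$ is a bijection from the
isomorphism classes of self-dual simple modules in $\mathscr C_w$ to
$\ZZ_{\geq0}^r$. If $\ba=\ba^{\bw}(X)$, then $X$ is the head of
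$S_r^{\circ a_r}\circ\cdots\circ S_1^{\circ a_1}$ up to shift, and
\[
 [X]_1=\prod_k[S_k]_1^{a_k}
   +\sum_{\bb<\ba}c_{\bb}\prod_k[S_k]_1^{b_k},\qquad c_{\bb}\in\ZZ.
\]
\end{enumerate}
This is the PBW parameter used in \cite{Bi}, where it is presented by
Saito's recursion starting from $a_1=\varepsilon_{i_1}^*(X)$; see
\cite{Saito} and \cite[Section~2.2]{BiPrime}.

\subsection{The polynomial of a module}

Put $e_{\rho_k}=\Ad(\dot w_{\leq k-1})e_{i_k}\in\fn$ and
\[
 n(z)=\exp(z_1e_{\rho_1})\cdots\exp(z_re_{\rho_r}),\qquad
 F_X=[X]_1\bigl(n(z)\bigr).
\]
The functional $[X]_1$ is supported in finitely many weights, so
$F_X\in\CC[z_1,\ldots,z_r]$. The assignment $X\mapsto F_X$ is additive
on exact sequences. Since $n(z)$ is group-like, we also have
$F_{X\circ Y}=F_XF_Y$.

For a word $\beta=(b_1,\ldots,b_t)$, write
$B_\beta(x)=B_{b_1}(x_1)\cdots B_{b_t}(x_t)$. For
$\bw_{\leq k}=(i_1,\ldots,i_k)$, moving all the $\dot s_i$ to the
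right gives
\begin{equation}\label{eq:braid-product}
 B_{\bw_{\leq k}}(z)
 =\exp(z_1e_{\rho_1})\cdots\exp(z_ke_{\rho_k})\,\dot w_{\leq k}.
\end{equation}

\begin{lemma}\label{lem:polynomials}
\begin{enumerate}
\item[\textup{(a)}] For $y\leq w_{\leq k}$,
\[
 F_{M(w_{\leq k}\Lambda,y\Lambda)}
 =\bigl(B_{\bw_{\leq k}}(z)\,\xi_1,\xi_y\bigr)
 =\bigl(\xi_1,\,C_{i_k}(z_k)\cdots C_{i_1}(z_1)\,\xi_y\bigr).
\]
\item[\textup{(b)}] For a self-dual simple $X\in\mathscr C_w$, the
leading term of $F_X$ is $z^{\ba^{\bw}(X)}$. In particular, $F_X$
determines $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p>k$, the root $w_{\leq k}^{-1}\rho_p$ is positive, so
$e_{\rho_p}$ kills $\xi_{w_{\leq k}}$. By \eqref{eq:braid-product},
$n(z)\xi_{w_{\leq k}}=B_{\bw_{\leq k}}(z)\xi_1$. Now (a) follows from
(P1) and adjunction.

Take $\Lambda=\varpi_{i_k}$ and $y=w_{\leq k-1}$ in (a). Applying the
first identity of Lemma~\ref{lem:rank-one} $k-1$ times gives
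\[
 F_{S_k}=\bigl(\xi_1,C_{i_k}(z_k)\xi_1\bigr)
 =\bigl(\xi_1,\,z_k\xi_1+\dot s_{i_k}^{-1}\xi_1\bigr)=z_k.
\]
Thus (b) is a restatement of (P2).
\end{proof}

\section{Lusztig parameters as leading exponents}\label{sec:parameters}

\subsection{Leftmost subexpressions}

Let $v\leq w$. Put $t_0=v$, and let $t_p$ be the shorter of $t_{p-1}$
and $s_{i_p}t_{p-1}$. Call $p$ \emph{selected} if $t_p\neq t_{p-1}$,
and let $J$ be the set of the other positions. The lifting property
gives $t_p\leq s_{i_{p+1}}\cdots s_{i_r}$ by induction, so $t_r=1$.
Hence the selected letters form a reduced word $\bv$ for $v$, the
\emph{leftmost subexpression}.

For $0\leq p\leq k\leq r$, let $\sigma_{p,k}$ be the product, from
left to right, of the reflections at the selected positions in
$\{p+1,\ldots,k\}$. Put $v_{\leq k}=\sigma_{0,k}$.
By construction, $t_p=\sigma_{p,r}$ and $s_{i_p}t_p>t_p$.
Since $t_p=\sigma_{p,k}\sigma_{k,r}$ with lengths adding, a left
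descent of $\sigma_{p,k}$ would be a left descent of $t_p$. Therefore
\begin{equation}\label{eq:ascent}
 s_{i_p}\sigma_{p,k}>\sigma_{p,k}\qquad(1\leq p\leq k).
\end{equation}
Define $\bdelta_k(\Lambda)\in\ZZ^r$ by
\[
 \bdelta_k(\Lambda)_p=
 \begin{cases}
  \langle\sigma_{p,k}^{-1}\alpha_{i_p}^\vee,\Lambda\rangle,
     &p\in J,\ p\leq k,\\
  0,&\text{otherwise},
 \end{cases}
\]
and put $\bdelta_{\bw,v}(\Lambda)=\bdelta_r(\Lambda)$. We abbreviate
$D_k(\Lambda)=M(w_{\leq k}\Lambda,v_{\leq k}\Lambda)$.

\subsection{The leading term}

The following is \cite[Theorem~3.2]{Bi}, together with its version for
prefixes.

\begin{theorem}\label{thm:parameter}
For $\Lambda\in P_+$ and $0\leq k\leq r$, one has
$\ba^{\bw}(D_k(\Lambda))=\bdelta_k(\Lambda)$. In particular,
\[
 \ba^{\bw}\bigl(M(w\Lambda,v\Lambda)\bigr)=\bdelta_{\bw,v}(\Lambda).
\]
\end{theorem}

\begin{proof}
Write $\sigma_p=\sigma_{p,k}$ and $\bdelta=\bdelta_k(\Lambda)$, and
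let $1\leq p\leq k$. If $p$ is selected, then
$\sigma_{p-1}=s_{i_p}\sigma_p$. Otherwise $\sigma_{p-1}=\sigma_p$.
In both cases, \eqref{eq:ascent} and Lemma~\ref{lem:rank-one} give
\[
 C_{i_p}(z_p)\,\xi_{\sigma_{p-1}}
 =z_p^{\delta_p}\,\xi_{\sigma_p}
  +(\text{terms of lower degree in }z_p).
\]
Apply this for $p=1,\ldots,k$ in turn. The later operators do not
involve $z_1,\ldots,z_p$, so a term discarded at step $p$ contributes
only monomials smaller than $z^{\bdelta}$. Since
$\sigma_0=v_{\leq k}$ and $\sigma_k=1$, we obtain
\[
 C_{i_k}(z_k)\cdots C_{i_1}(z_1)\,\xi_{v_{\leq k}}
 =z^{\bdelta}\xi_1+\sum_{\bb<\bdelta}z^{\bb}\zeta_{\bb},
 \qquad \zeta_{\bb}\in V(\Lambda).
\]
Pair with $\xi_1$ and apply Lemma~\ref{lem:polynomials}.
\end{proof}

\section{Factorizations in finite simply-laced type}\label{sec:weaves}

From now on $\fg$ has type $A$, $D$, or $E$. Let $G$ be the simply
connected group, $B_+$ its positive Borel subgroup, $N$ the unipotent
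radical of $B_+$, and $w_0$ the longest element of $W$. We view
elements of the coroot lattice as cocharacters of the maximal torus.

\subsection{Weaves and their cluster variables}

We recall the construction of \cite{CGGLSS}. Let $\beta$ be a word
with Demazure product $w_0$. A \emph{Demazure weave} is a planar
diagram, read downwards, of braid moves and contractions $ii\to i$
taking $\beta$ to a reduced word. The contractions are its trivalent
vertices. In an \emph{inductive} weave the letters are attached one at
a time, on the right or on the left of the reduced word obtained so
far. Whenever the new word is not reduced, braid moves bring a copy of
the new letter next to it, and the two are contracted. We write
$\overrightarrow{\fW}(\beta)$ when all letters are attached on the
right.

Each trivalent vertex $u$ has a \emph{Lusztig cycle} $\gamma_u$, a
function from edges to $\ZZ_{\geq0}$. It is zero above $u$. Just below
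$u$, it is $1$ on the edge leaving $u$ and $0$ on the other edges.
Further down, a commutation exchanges two values, a contraction takes
the minimum of two values, and a three-term braid move sends $(a,b,c)$
to $(b+c-m,m,a+b-m)$, where $m=\min\{a,c\}$.

The braid variety $X(\beta)=\{x:B_\beta(x)\in\dot w_0B_+\}$ is
irreducible. A weave for $\beta$ determines a seed on it, with a
cluster variable $A_u$ at each trivalent vertex. We use the defining
property of these functions and their behavior under a change of
weave \cite[Sections~4 and~5]{CGGLSS}.

\begin{enumerate}
\item[(W1)] At a general point $x\in X(\beta)$, the regions of the
weave are labeled by cosets in $G/N$. The top region following the
first $j$ letters has the label $B_{b_1}(x_1)\cdots B_{b_j}(x_j)N$.
If $gN$ and $g'N$ are the labels on the left and on the right of an
edge $\se$ of color $i$, then
\[
 g^{-1}g'\in N\,\dot s_i\,
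 \alpha_i^\vee\Bigl(\prod_uA_u^{\gamma_u(\se)}\Bigr)N.
\]

\item[(W2)] Equivalent weaves have the same seed, and a weave mutation
changes the seed by a cluster mutation.
\end{enumerate}

\subsection{The modules of M\'enard's seed}

Let $\bh$ be a reduced word for $d_0=w_0v^{-1}$, and put
$\fW=\overrightarrow{\fW}(\bh\bw)$. The Demazure product of
$\bh\bw_{\leq k}$ is
\[
 d_k=w_0t_k^{-1}=d_0v_{\leq k}.
\]
This follows by induction, since right multiplication by $s_{i_k}$
lengthens $w_0t_{k-1}^{-1}$ exactly when $s_{i_k}t_{k-1}<t_{k-1}$.
Thus a selected letter lengthens the reduced word, and a letter at a
position in $J$ creates a trivalent vertex. In particular,
\begin{equation}\label{eq:lifts}
 \dot d_k=\dot d_0\,\dot v_{\leq k}.
\end{equation}
Let $q_u\in J$ be the position creating the vertex $u$ of $\fW$, and
order the vertices by these positions.

Define $i^*$ by $s_{i^*}=w_0s_iw_0$, and let $\bv^*$ be obtained by
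starring each letter of $\bv$. Then $\bDelta=\bv^*\bh$ is a reduced
word for $w_0$. Write the coordinates on $X(\bDelta\bw)$ as
$(x',x,z)$, according to the blocks $\bv^*$, $\bh$, $\bw$.
The coordinates $z$ identify this variety with an open subset of
$\CC^r$ \cite[Section~3]{CGGLSS}, so its rational functions form the
field $\CC(z_1,\ldots,z_r)$.

We need two weaves for $\bDelta\bw$. The first is
$\overrightarrow{\fW}(\bDelta\bw)$. The second, $\fW'$, is the
inductive weave that first builds $\fW$ and then attaches the letters
of $\bv^*$ on the left.

\begin{enumerate}
\item[(W3)] The weave $\overrightarrow{\fW}(\bDelta\bw)$ has one
trivalent vertex for each position $k$ of $\bw$. Its variable is the
principal minor $(B_{\bw_{\leq k}}(z)\xi_1,\xi_1)$ in
$V(\varpi_{i_k})$. The exchange matrix is the standard one for $\bw$,
up to an overall sign
\cite[Section~4 and Proposition~5.20]{CGGLSS}.

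\item[(W4)] M\'enard's mutation sequence is the one induced by passing
from $\overrightarrow{\fW}(\bDelta\bw)$ to $\fW'$. His seed retains
the vertices of the subweave $\fW$
\cite[Theorem~10.1 and Section~10.1]{CGGLSS}. As in \cite{Bi}, words
are reversed relative to that reference.
\end{enumerate}

The initial monoidal seed of $\mathscr C_w$ consists of the modules
$M(w_{\leq k}\varpi_{i_k},\varpi_{i_k})$, with the standard exchange
matrix. By \cite{KKKO}, it admits every sequence of mutations.
Following \cite[Section~4.2]{Bi}, apply the sequence in (W4), and let
$M_u$ be the resulting module at the vertex $u$ of $\fW$. The $M_u$
are self-dual real simple modules, and every convolution product of
them is simple. The symbol $\bigodot$ denotes the self-dual shift of
such a product.

In what follows, $A_u$ is the cluster variable of the weave $\fW'$.

\begin{lemma}\label{lem:seed}
For every trivalent vertex $u$ of $\fW$, one has $F_{M_u}=A_u$.
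\end{lemma}

\begin{proof}
By Lemma~\ref{lem:polynomials}(a) and (W3), the map $X\mapsto F_X$
takes the initial monoidal seed to the seed of
$\overrightarrow{\fW}(\bDelta\bw)$. It is additive and multiplicative,
so it takes the exact sequence of a monoidal mutation to the classical
exchange relation. By (W2), the weave variables obey the same
relations along the sequence (W4).
\end{proof}

\subsection{Slices and determinantial factorizations}

A \emph{slice of level $k$} is a horizontal cut through the strands of
$\fW$ descending from $\bh\bw_{\leq k}$, made after these letters have
been processed and before the next one is attached. We allow it to lie
above or below the braid moves preparing the next step. Its edges
$\se_1,\ldots,\se_l$ spell a reduced word $(j_1,\ldots,j_l)$ for
$d_k$. For $q_u\leq k$, put
\[
 \gamma_{u,k}=\sum_{a=1}^l\gamma_u(\se_a)\chi_a,\qquad
 \chi_a=s_{j_l}\cdots s_{j_{a+1}}\alpha_{j_a}^\vee.
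\]
Each $\chi_a$ is a positive coroot, so
$\langle\gamma_{u,k},\Lambda\rangle\in\ZZ_{\geq0}$ for
$\Lambda\in P_+$. The next statement is \cite[Theorem~4.6]{Bi}.

\begin{theorem}\label{thm:factorization}
For $0\leq k\leq r$, any slice of level $k$, and $\Lambda\in P_+$,
\[
 M(w_{\leq k}\Lambda,v_{\leq k}\Lambda)\simeq
 \bigodot_{q_u\leq k}M_u^{\odot\langle\gamma_{u,k},\Lambda\rangle}.
\]
\end{theorem}

\begin{proof}
Regard the slice as a path in $\fW'$, and work at a general point of
$X(\bDelta\bw)$. The path runs from the top region preceding $\bh$ to
the top region following $\bh\bw_{\leq k}$. Their labels are $gN$ and
$gB_{\bh}(x)B_{\bw_{\leq k}}(z)N$, where $g=B_{\bv^*}(x')$.
Cycles of vertices created later vanish on the path. So (W1) assigns
to $\se_a$ the scalar $c_a=\prod_{q_u\leq k}A_u^{\gamma_u(\se_a)}$.
Multiplying the relations (W1) along the path gives
\[
 B_{\bh}(x)B_{\bw_{\leq k}}(z)\in
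 N\dot s_{j_1}\alpha_{j_1}^\vee(c_1)N\cdots
 N\dot s_{j_l}\alpha_{j_l}^\vee(c_l)N
 =N\dot d_k\,\tau N,
\]
where
\[
 \tau=\prod_a\chi_a(c_a)=\prod_{q_u\leq k}\gamma_{u,k}(A_u).
\]
Here we moved the torus factors to the right and used
$N\dot yN\dot s_jN=N\dot y\dot s_jN$ for $ys_j>y$.

Since $\bh$ is reduced, $B_{\bh}(x)\in N\dot d_0$, as in
\eqref{eq:braid-product}. Hence, for some $n\in N$,
\[
 \dot d_0\,B_{\bw_{\leq k}}(z)\,\xi_1=\Lambda(\tau)\,n\,\xi_{d_k}.
\]
Pair both sides with $\xi_{d_k}$, which equals
$\dot d_0\xi_{v_{\leq k}}$ by \eqref{eq:lifts}. The operator
$\dot d_0$ preserves the form, and $n\xi_{d_k}-\xi_{d_k}$ has only
weights above $d_k\Lambda$. Therefore
\begin{equation}\label{eq:classical}
 \bigl(B_{\bw_{\leq k}}(z)\xi_1,\xi_{v_{\leq k}}\bigr)
 =\Lambda(\tau)
 =\prod_{q_u\leq k}A_u^{\langle\gamma_{u,k},\Lambda\rangle}.
\end{equation}
By Lemmas~\ref{lem:polynomials}(a) and~\ref{lem:seed}, the two modules
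in the statement have the same polynomial. Both are self-dual simple
modules in $\mathscr C_w$, so they are isomorphic by
Lemma~\ref{lem:polynomials}(b).
\end{proof}

Taking graded Grothendieck classes gives the factorization of the
quantum minor $D(w_{\leq k}\Lambda,v_{\leq k}\Lambda)$.

\subsection{Parameters of seed modules and seed monomials}

We now recover \cite[Propositions~4.4 and~4.9]{Bi}. The comparison of
consecutive prefixes used below also appears in
\cite[Theorem~4.2]{BiPrime}. Let $E_1,\ldots,E_r$ be the standard
basis of $\ZZ^r$, and let $\se_{u,\mathrm{nw}}$ be the left incoming
edge of $u$.

\begin{corollary}\label{cor:seed-parameters}
For every trivalent vertex $u$ of $\fW$,
\[
 \ba^{\bw}(M_u)=E_{q_u}
 +\sum_{u'<u}\gamma_{u'}(\se_{u,\mathrm{nw}})\,\ba^{\bw}(M_{u'}).
\]
\end{corollary}

\begin{proof}
Put $k=q_u$ and $i=i_k$. Take the slice of level $k-1$ just above $u$
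and the slice of level $k$ just below it. They spell the same word and
differ only in their last edge, whose coroot is $\chi_l=\alpha_i^\vee$.
The newly attached strand carries no cycle. So the edge leaving $u$
has weight $0$ for each $\gamma_{u'}$ with $u'<u$, and weight $1$ for
$\gamma_u$. Thus
\[
 \gamma_{u,k}=\alpha_i^\vee,\qquad
 \gamma_{u',k}=\gamma_{u',k-1}
   -\gamma_{u'}(\se_{u,\mathrm{nw}})\,\alpha_i^\vee,
\]
and \eqref{eq:classical} gives
\[
 A_u\,F_{D_{k-1}(\varpi_i)}
 =F_{D_k(\varpi_i)}\prod_{u'<u}A_{u'}^{\gamma_{u'}(\se_{u,\mathrm{nw}})}.
\]
Since $k\in J$, we have
$\bdelta_k(\varpi_i)-\bdelta_{k-1}(\varpi_i)=E_k$. Compare leading
exponents, using Theorem~\ref{thm:parameter} and Lemma~\ref{lem:seed}.
\end{proof}

\begin{corollary}\label{cor:monomials}
A self-dual simple $X\in\mathscr C_w$ with parameter $\ba$ is a
monomial in the $M_u$ if and only if $\supp\ba\subseteq J$ and all the
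integers
\[
 b_u=a_{q_u}-\sum_{u'>u}\gamma_u(\se_{u',\mathrm{nw}})\,a_{q_{u'}}
\]
are nonnegative. In that case $X\simeq\bigodot_uM_u^{\odot b_u}$, and
the exponents are unique.
\end{corollary}

\begin{proof}
We argue as in \cite{Bi}. By Corollary~\ref{cor:seed-parameters}, the
vectors $\ba^{\bw}(M_u)$ form a basis of $\bigoplus_{p\in J}\ZZ E_p$,
and the $b_u$ are the coordinates of $\ba$ in this basis. Leading
exponents add under products, and a self-dual simple module is
determined by its parameter.
\end{proof}

\subsection{An example}

\begin{example}
We revisit the type $A_3$ example of \cite{Bi}, with $\bw=(1,3,2,1)$,
$v=s_2$, and $\bh=(1,2,3,2,1)$. Here $J=\{1,2,4\}$, and
\[
 B_{\bw}(z)=
 \begin{pmatrix}
  z_1z_4-z_3&-z_1&1&0\\
  z_4&-1&0&0\\
  z_2&0&0&-1\\
  1&0&0&0
 \end{pmatrix}.
\]
For $j=1,2,3$, the polynomial of $D_4(\varpi_j)$ is the minor on the
first $j$ columns and the rows $s_2\{1,\ldots,j\}$. These minors are
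\[
 z_1z_4-z_3,\qquad z_1z_2,\qquad z_2.
\]
Their leading exponents $E_1+E_4$, $E_1+E_2$, and $E_2$ are the
vectors $\bdelta_4(\varpi_j)$.

Let $u_1<u_2<u_3$ be the trivalent vertices. On the bottom slice
$(1,2,3,1,2,1)$, their cycles have weight $1$ on the fourth, second,
and sixth edge, respectively, and weight $0$ elsewhere. Hence
\[
 \gamma_{u_1,4}=\alpha_2^\vee,\qquad
 \gamma_{u_2,4}=\alpha_2^\vee+\alpha_3^\vee,\qquad
 \gamma_{u_3,4}=\alpha_1^\vee.
\]
By \eqref{eq:classical}, the three minors equal $A_{u_3}$,
$A_{u_1}A_{u_2}$, and $A_{u_2}$. In particular, the factorization
$D_4(\varpi_2)\simeq M_{u_1}\odot M_{u_2}$ is the factorization of the
monomial $z_1z_2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BZ}
A.~Berenstein and A.~Zelevinsky,
\emph{Tensor product multiplicities, canonical bases and totally
positive varieties}, Invent. Math. \textbf{143} (2001).

\bibitem{BiRich}
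Y.~Bi, \emph{Monoidal categorification of open Richardson varieties},
arXiv:2409.04715.

\bibitem{BiBraid}
Y.~Bi, \emph{Monoidal categorification and quantization of braid
varieties}, arXiv:2609.02962.

\bibitem{Bi}
Y.~Bi, \emph{Lusztig parameters and factorizations of determinantial
modules}, arXiv:2610.12531.

\bibitem{BiPrime}
Y.~Bi, \emph{Prime factor multiplicities in determinantial modules},
arXiv:2612.00867.

\bibitem{CGGSSS}
R.~Casals, P.~Galashin, M.~Gorsky, L.~Shen, M.~Sherman-Bennett, and
J.~Simental, \emph{Comparing cluster algebras on braid varieties},
arXiv:2508.03816.

\bibitem{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, and J.~Simental,
\emph{Cluster structures on braid varieties},
J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2207.11607.

\bibitem{GY}
J.~Geiger and M.~Yakimov,
\emph{Quantum Schubert cells via representation theory and ring
theory}, Michigan Math. J. \textbf{63} (2014); arXiv:1203.3780.

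\bibitem{GLS}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer,
\emph{Cluster structures on quantum coordinate rings},
Selecta Math. (N.S.) \textbf{19} (2013); arXiv:1104.0531.

\bibitem{KKKO}
S.-J.~Kang, M.~Kashiwara, M.~Kim, and S.-j.~Oh,
\emph{Monoidal categorification of cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{KKOP}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park,
\emph{Monoidal categories associated with strata of flag manifolds},
Adv. Math. \textbf{328} (2018).

\bibitem{Kaveh}
K.~Kaveh, \emph{Crystal bases and Newton--Okounkov bodies},
Duke Math. J. \textbf{164} (2015); arXiv:1101.1687.

\bibitem{Kimura}
Y.~Kimura, \emph{Quantum unipotent subgroup and dual canonical basis},
Kyoto J. Math. \textbf{52} (2012); arXiv:1010.4242.

\bibitem{LY}
T.~H.~Lenagan and M.~T.~Yakimov,
\emph{Prime factors of quantum Schubert cell algebras and clusters for
quantum Richardson varieties},
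J. Reine Angew. Math. \textbf{750} (2019); arXiv:1503.06297.

\bibitem{Menard}
E.~M\'enard, \emph{Cluster algebras associated with open Richardson
varieties: an algorithm to compute initial seeds}, preprint, 2022.

\bibitem{Mizuno}
Y.~Mizuno, \emph{Mutation sequences along weaves and amalgamation of
braid varieties}, arXiv:2609.05833.

\bibitem{NS}
S.~Naito and D.~Sagaki,
\emph{Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an
opposite Demazure crystal}, Adv. Math. \textbf{221} (2009);
arXiv:0806.3112.

\bibitem{Saito}
Y.~Saito, \emph{PBW basis of quantized universal enveloping algebras},
Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

\end{thebibliography}

\end{document}
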